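\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{On exact discretization of polynomial Hamiltonian systems on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polynomial Hamiltonians with one degree of freedom that have an exact algebraic discretization are described up to algebraic canonical transformations. They correspond to Weierstrass cubics whose invariants are polynomials in the energy of degrees at most three and five. For Hamiltonians $T(p)+V(q)$ we give a complete explicit list. Besides the Duffing oscillators, it contains the sum of two sextic Chebyshev polynomials, whose level curves have genus ten. If the leading form of the Hamiltonian has no repeated factor, the possible degrees are precisely $1,2,3,4,6,8,12$.
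\end{abstract}

\section{Introduction}

A nonconstant polynomial $H(q,p)$ on the plane $M=\CC^2$ defines the flow
\[
\dot f=\{f,H\}=f_qH_p-f_pH_q .
\]
Replacing $H$ by a polynomial in $H$ only rescales time on each generic level. We therefore assume that the generic level $H=E$ is irreducible. Its smooth compact model $X_E$ carries the time form
\begin{equation}\label{time}
\omega=\frac{dq}{H_p}=-\frac{dp}{H_q}\,,\qquad dH\wedge\omega=dp\wedge dq .
\end{equation}

Consider a finite-difference equation for a local solution $P(t)\in X_E$,
\begin{equation}\label{fd}
\mathcal Y\bigl(P(t+h_0),\ldots,P(t+h_k)\bigr)=0 ,
\end{equation}
where the steps $h_i$ are distinct and the polynomial $\mathcal Y$ does not vanish identically on $X_E^{k+1}$. We say that $H$ \emph{has an exact discretization} if, for uncountably many $E$, some nonconstant local solution satisfies equations (\ref{fd}) with arbitrarily small steps. The number of points, the degree of $\mathcal Y$ and its coefficients may depend in any way on the energy and the steps.

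For the cubic Duffing oscillator such equations follow from addition theorems for elliptic functions; see \cite{potts}, and \cite{suris} for related integrable maps. Tsiganov \cite{ts18,ts19} used intersection divisors on $X_E$ to construct maps that preserve $H=p^2-V(q)$ and multiply the Poisson bracket by an integer. For quartic $V$, the paper \cite{ts18} gives two-point maps of this kind. For sextic $V$ it gives maps between several copies of the phase space, and it leaves the bracket unchecked for the maps with parameters. The even sextic potential is classically solvable in elliptic functions; see for instance \cite{gv}.

Our aim is to pass from these examples to a classification. There are three main results.
\begin{itemize}
\item A polynomial $H$ has an exact discretization if and only if some rational function $u(q,p)$ with $\dot u\ne0$ satisfies
\[
\dot u^2=4u^3-g_2(H)u-g_3(H),\qquad \deg g_2\le3,\quad \deg g_3\le5 .
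\]
Every such pair of polynomials occurs, except for constant pairs with nonzero discriminant (Propositions \ref{crit}--\ref{real}).
\item The Hamiltonians $T(p)+V(q)$ with an exact discretization form seven explicit families (Proposition \ref{sep}).
\item If the leading form of $H$ has no repeated factor, an exact discretization can exist only in degrees $1,2,3,4,6,8,12$, and all these degrees occur (Proposition \ref{top}).
\end{itemize}

The criterion in Proposition \ref{crit} is essentially a consequence of known results on autonomous differential equations \cite{hi,npt}. The surfaces in Proposition \ref{real} are familiar from Painlev\'e equations \cite{sakai,st} and from Seiberg--Witten geometry of rank one \cite{cc}. Affine charts on the Painlev\'e surfaces are discussed in \cite{st}, and explicit Hamiltonians of types $E_6,E_7,E_8$ are studied in \cite{acl}. Here we show that these surfaces and their degenerations account for all polynomial Hamiltonians with an exact discretization, without any genericity assumption.

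\section{Polynomial Hamiltonians}

\subsection{Exact discretization and the time form}

A pair $(X,\omega)$, consisting of a curve and a nonzero meromorphic form, is of \emph{general type} if $\omega$ is not the pull-back of an invariant form on $\CC$, $\CC^*$ or an elliptic curve. It is \emph{new} if it is not the pull-back of another pair by a map of degree greater than one. We use the following facts \cite[Proposition 3.3, Theorems 2.1 and 2.1b]{npt}.
\begin{enumerate}
\item[(N1)] A pair of general type is the pull-back of a new pair of general type.
\item[(N2)] For a new pair of general type, distinct nonconstant solutions of $\omega=dt$ in a differential field are algebraically independent over $\CC$.
\item[(N3)] If nonconstant solutions of two new pairs of general type are algebraically dependent, they correspond under an isomorphism of the pairs.
\end{enumerate}

By an \emph{algebraic map of valence} $N\in\CC^*$ we mean an irreducible surface in $M\times M$ that dominates both factors and on which
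\[
H(q',p')=H(q,p),\qquad dp'\wedge dq'=N\,dp\wedge dq .
\]
Such a map may be multivalued. By (\ref{time}), the second condition says that it multiplies the time form by $N$ on a generic level. For $N=1$ this is the observation of Ge and Marsden \cite{gm} that the map is a shift along the flow. Condition (b) below connects our definition with the two-point maps of \cite{ts18}.

\begin{prop}\label{crit}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $H$ has an exact discretization.
\item[(b)] $H$ has infinitely many algebraic maps of constant valence.
\item[(c)] For uncountably many $E$, the pair $(X_E,\omega)$ is not of general type.
\item[(d)] There are $g_2,g_3\in\CC(E)$ and $u\in\CC(q,p)$ with $\dot u\neq0$ such that
\begin{equation}\label{wei}
\dot u^2=4u^3-g_2(H)u-g_3(H).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that (c) fails. For $E$ outside a countable set, let $(X',\omega')$ be the new pair given by (N1). The images in $X'$ of the solutions $P(t+h_i)$ are distinct when the steps are small and distinct. By (N2), condition (a) fails.

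The automorphisms of $X'$ that multiply $\omega'$ by a constant form a finite group. Indeed, they permute the zeros and poles of $\omega'$. There is at least one such point in genus one, and there are at least three in genus zero, since $cx^kdx$ is not of general type. Let $Z\subset X_E\times X_E$ be an irreducible correspondence that multiplies $\omega$ by a constant $N$. Applying (N3) to $(X',\omega')$ and $(X',\omega'/N)$ in the field $\CC(Z)$, we see that $Z$ lies over the graph of one of these automorphisms. So there are finitely many such $Z$. An infinite sequence of distinct algebraic maps would give infinitely many of them for all but countably many $E$. Hence (b) also fails.

Now assume (c), and choose one of its values of $E$ transcendental over the field generated by the coefficients of $H$. A field isomorphism transfers the property to the generic curve $X$ over the algebraic closure of $K=\CC(E)$. We must descend to $K$. Let $D$ be a $K$-rational divisor on $X$ of degree $N>0$. There are three cases.

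If $\omega=df$, we average $f$ over its Galois conjugates and take $u=f^{-2}$, $g_2=g_3=0$.

If $\omega=\kappa\,df/f$, the residues of $\omega$ generate a Galois-stable infinite cyclic group. So each Galois automorphism sends $\kappa$ to $\pm\kappa$ and $f$ to a constant multiple of $f^{\pm1}$. Take $D$ disjoint from the divisor of $f$, and replace $f,\kappa$ by $f^N/f(D),\kappa/N$. This removes the constant multiples. Then
\[
u=\frac1{\kappa^2}\left(\frac1{12}+\frac f{(1-f)^2}\right),\qquad
g_2=\frac1{12\kappa^4}\,,\qquad g_3=-\frac1{216\kappa^6}
\]
are defined over $K$ and satisfy (\ref{wei}).

If $\omega$ comes from an elliptic curve, its kernel is the Lie algebra of an abelian subvariety of codimension one in the Jacobian of $X$. This subvariety is unique, so it is defined over $K$. The form $\omega$ descends to a form $\theta$ on the elliptic quotient, and the map $P\mapsto[NP-D]$ pulls $\theta/N$ back to $\omega$. It remains to write the quotient in Weierstrass form with $du/v=\theta/N$. This proves (d).

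Finally assume (d). The map $\phi=(u,\dot u)$ sends a generic level to the cubic
\begin{equation}\label{cubic}
v^2=4u^3-g_2(E)u-g_3(E),
\end{equation}
and $\phi^*(du/v)=\omega$. The smooth points of this cubic form a group with invariant form $du/v$. Consider the equations
\begin{equation}\label{scheme}
H(P_{k+1})=H(P_k),\qquad \phi(P_{k+1})=N\phi(P_k)+\Lambda_k ,
\end{equation}
where $N$ is a nonzero integer and the point $\Lambda_k$ depends algebraically on $E$. They define algebraic maps of valence $N$, which gives (b). On a fixed level, $\phi(P(t+h))-\phi(P(t))$ does not depend on $t$, which gives (a).
\end{proof}

\subsection{The Weierstrass invariants}

Equation (\ref{wei}) restricts its own coefficients. Differentiating it twice, we get
\begin{equation}\label{diff}
\ddot u=6u^2-\tfrac12g_2(H),\qquad \dddot u=12u\dot u .
\end{equation}
Put $\Delta=g_2^3-27g_3^2$.

\begin{prop}\label{bound}
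If $\deg H=n$ and (\ref{wei}) holds, then $g_2$ and $g_3$ are polynomials, and
\[
\deg g_2\le4-\frac8n\,,\qquad \deg g_3\le6-\frac{12}n\,.
\]
In particular, $\deg g_2\le3$ and $\deg g_3\le5$. If $\Delta\not\equiv0$, then $g_2,g_3$ are not both constant and every critical value of $H$ is a root of $\Delta$. In this case $H$ has at most ten critical values.
\end{prop}

\begin{proof}
Let $\nu$ be a valuation of $\CC(q,p)$ such that $\nu(\dot f)\ge\nu(f)-\delta$ for all $f$. The second equation in (\ref{diff}) gives $\nu(u)\ge-2\delta$. The first equation and (\ref{wei}) then give
\[
\nu(g_2(H))\ge-4\delta,\qquad \nu(g_3(H))\ge-6\delta .
\]
An irreducible factor $R$ of $H-c$ divides $\dot R$. So the order along $R=0$ is such a valuation with $\delta=0$, and $g_2,g_3$ have no finite poles. The valuation $\nu=-\deg$, with $\delta=n-2$, gives the degree bounds.

Let $\Delta\not\equiv0$. The pair cannot be constant, because the plane has no nonconstant rational map to an elliptic curve. Where $\Delta(H)\neq0$, the map $(H,u,\dot u)$ to the family of projective cubics has no point of indeterminacy, since resolving one would produce a rational curve in a smooth cubic. Thus $dp\wedge dq$ is locally the product of $dH$ and a regular form, and $dH\ne0$. Finally, $\deg\Delta\le10$.
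\end{proof}

\subsection{Hamiltonians with prescribed invariants}

If two Hamiltonians have the same pair $(g_2,g_3)$, then equating their functions $H,u,\dot u$ defines an algebraic canonical transformation between them. The pair is not unique, since $\phi$ can be composed with an isogeny. To complete the description we show that Proposition \ref{bound} gives all restrictions on the pair.

We use a theorem of Fujita, Miyanishi, Sugie and Russell \cite{russell,miy}. \emph{A smooth complex surface that is connected at infinity and has no nonzero logarithmic pluricanonical form contains an open subset $U\times\mathbb A^1$, where $U$ is a curve.}

\begin{prop}\label{real}
Let $g_2,g_3$ be polynomials of degrees at most three and five, other than a constant pair with $\Delta\ne0$. Then (\ref{wei}) holds for some polynomial $H$ with irreducible generic level and some rational $u$ with $\dot u\ne0$.
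\end{prop}

\begin{proof}
If $\Delta\equiv0$, then $g_2=\ell^2/12$ and $g_3=-\ell^3/216$ for a polynomial $\ell(E)$ of degree at most one. With $w=u-\ell(H)/12$, equation (\ref{wei}) becomes $\dot w^2=4w^3+\ell(H)w^2$. It has the solutions
\[
\begin{array}{lll}
\ell=0: & H=p, & w=q^{-2};\\
\ell=b^2: & H=bqp, & w=b^2q/(1-q)^2;\\
\ell=4b(E-c):\quad & H=c+b(q^2p^2+q),\quad & w=-b^2q .
\end{array}
\]
From now on $\Delta\not\equiv0$.

\emph{Step 1: a cylinder.} By the hypotheses, (\ref{cubic}) is a minimal Weierstrass equation of a rational elliptic surface $\mathcal A$. As sections of $\mathcal O(4)$ and $\mathcal O(6)$, both $g_2$ and $g_3$ vanish at infinity. So the fibre $F$ at infinity is additive. The form $\Omega=dE\wedge du/v$ has divisor $-F$. Every regular pluricanonical form on $\mathcal A^\circ=\mathcal A\setminus F$ is therefore $r(E)\Omega^{\otimes N}$ with a polynomial $r$.

An additive fibre has a multiple component, a cusp, a tangency or a triple point. After blowing up to normal crossings, $\Omega$ therefore has a pole of order at least two along some boundary curve. A nonzero $r(E)$ does not vanish along that curve, so none of the nonzero forms above is logarithmic. Hence $\mathcal A^\circ$ contains a cylinder $U\times\mathbb A^1$, and $U$ is rational.

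Let $x$ be a coordinate on $U$, shrinking $U$ if necessary. The coefficient of $\Omega$ is a unit on the cylinder, so it depends only on $x$. Rescaling the coordinate $\xi$ on $\mathbb A^1$, we obtain
\[
\Omega=d\xi\wedge dx,\qquad E=A(x)\xi^m+\cdots\in\CC(x)[\xi],\qquad m\ge1 .
\]
Under a change of $x$ we transform $\xi$ so that $\xi\,dx$ is preserved. Then $A\,\partial_x^{\otimes m}$ is a rational section of the $m$-th power of the tangent bundle of $\mathbb P^1$. The sum of its orders at all points is $2m$.

\emph{Step 2: local structure.} Fix a point of $\mathbb P^1$, with local coordinate $x$ and valuation $\nu$ on Puiseux series. The set $\{\xi:\nu(E)\ge0\}$ is a finite disjoint union of discs
\[
\nu(\xi-\xi_0)\ge\rho .
\]
Here $\xi_0$ is a finite Puiseux sum with exponents less than $\rho$. Each disc contains a root of the polynomial $E$, and each root lies in a disc. Let $e$ be the least common denominator of $\rho$ and the exponents of $\xi_0$. We claim that
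\begin{equation}\label{rho}
\rho=\frac1e-1 .
\end{equation}

Substitute $x=y^e$ and $\xi=\xi_0+\eta x^\rho$. On the line $y=0$ the function $E$ is a nonconstant polynomial in $\eta$. So this line maps onto a curve that meets $\mathcal A^\circ$. The covering is unramified along this line: a deck transformation $y\mapsto\zeta y$ that fixes it pointwise must fix both $\xi_0$ and $x^\rho$, so $\zeta=1$. Therefore
\[
\Omega=e\,y^{e\rho+e-1}d\eta\wedge dy
\]
has order zero along $y=0$. This proves (\ref{rho}). In particular, all exponents of $\xi_0$ are at most $-1$.

Let $\xi_1,\ldots,\xi_m$ be the roots of $E$. Evaluation at a generic $\eta$ gives
\begin{equation}\label{ordA}
\nu(A)=-\sum_{i=1}^m\min\bigl(\rho,\nu(\xi_0-\xi_i)\bigr)\ge0 .
\end{equation}
Call the point \emph{good} if some centre $\xi_0$ has only integer exponents, and \emph{bad} otherwise.

At a bad point every disc has a different conjugate disc, containing the same number of roots. A root in the chosen disc contributes $1-1/e$ to (\ref{ordA}). A root in a conjugate disc contributes at least $1+1/e$, because the two centres differ only in terms with non-integer exponents. Any other root contributes at least $1$, because distinct discs have distinct centres. Thus $\nu(A)\ge m$ at a bad point.

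Equality requires that each disc have exactly one other conjugate, and that the difference of their centres have valuation $-1-1/e$. This number is then half an odd integer, so $e=2$ and
\begin{equation}\label{half}
\rho=-\tfrac12,\qquad \xi_0=s(x)+cx^{-3/2},\qquad c\ne0,
\end{equation}
with a Laurent polynomial $s$. Since the orders of $A$ add up to $2m$, there are at most two bad points. If there are two, all discs at both of them have the form (\ref{half}).

\emph{Step 3: the Hamiltonian.} If there is at most one bad point, arrange that all finite points are good, and put $q=x$, $\xi'=\xi$. If there are two, move them to $0$ and $\infty$, and put $x=q^2$, $\xi'=2q\xi$. In both cases $\Omega=d\xi'\wedge dq$.

At each finite $q_0$ there is now a polar part $s_{q_0}(q)$ such that $E$, written as a polynomial in $\xi'-s_{q_0}$, has coefficients regular at $q_0$. At good points this follows from $\rho\le0$. At $q_0=0$ in the second case it follows from (\ref{half}). For all but finitely many $q_0$ we can take $s_{q_0}=0$. Put
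\[
p=\xi'-\sum_{q_0}s_{q_0}(q).
\]
Then $E$ is a polynomial $H(q,p)$, and $u,v$ are rational in $q,p$. The identity $dH\wedge du/v=dp\wedge dq$ says that $\dot u=v$, which is (\ref{wei}).

It remains to check irreducibility of the generic level. In the first case the plane is birational to $\mathcal A$, and there is nothing to prove. In the second case, take a curve in $\mathcal A^\circ$ along which $x$ vanishes. Since $E$ is regular there, $\xi$ lies in one of the discs (\ref{half}) for the valuation of this curve. Hence $\operatorname{ord}(\xi-s)=-\frac32\operatorname{ord}x$, and $\operatorname{ord}x$ is even. The same holds for poles of $x$.

If the generic level were reducible, we would have $x=r(E)f^2$ with $r\in\CC(E)$ and $f\in\CC(\mathcal A)$. Every fibre has a component of multiplicity one, so $r$ would have even order at all finite points and would be a square. But $x$ is not a square in $\CC(x,\xi)$.
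\end{proof}

\section{Separable Hamiltonians}

\subsection{Periods at high energy}

To obtain explicit lists we compare $H$ with its leading part $H_0$. Two situations will be considered:
\begin{itemize}
\item $H=T(p)+V(q)$ with monic polynomials of degrees $m$ and $n$, where $1/m+1/n<1$, and $H_0=p^m+q^n$;
\item $H$ has degree $n\ge3$ and its leading form $H_0$ has no repeated factor; here we put $m=n$.
\end{itemize}
In both situations $\omega$ is holomorphic on every noncritical level. Rescale $q$ by $E^{1/n}$ and $p$ by $E^{1/m}$, and put $s=E^{-1/\operatorname{lcm}(m,n)}$. The levels of high energy become a smooth family of compact curves $X^s$, which includes the curve $X^0$ given by $H_0=1$. Let $\omega^s$ be the time form of the rescaled equation. We identify the cohomology of $X^s$ with that of $X^0$ and put
\[
W=\CC[\omega^0]+\CC[\overline{\omega^0}]\subset H^1(X^0,\CC).
\]

\begin{prop}\label{high}
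In these two situations $H$ has an exact discretization if and only if the periods of $\omega^0$ form a lattice and $[\omega^s]\in W$ for all small $s$.
\end{prop}

\begin{proof}
The periods of a nonzero holomorphic form span $\CC$ over $\mathbb R$. So the integer cycles with zero period form a subgroup of corank at least two. The corank is two exactly when the periods form a lattice, that is, when the form comes from an elliptic curve.

Assume condition (c) of Proposition \ref{crit}. The periods are analytic on the universal cover of the set of noncritical energies, and there are only countably many subgroups of cycles. Hence some fixed subgroup of corank two has identically zero periods. Continue it to small $s$, including $s=0$. Its annihilator is a plane that is stable under complex conjugation and contains every $[\omega^s]$, so it equals $W$.

Conversely, if $[\omega^s]\in W$, then $\omega^s$ has zero period on every integer cycle on which $\omega^0$ does. This gives (c).
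\end{proof}

\subsection{The complete list}

Let $H=T(p)+V(q)$ be as in the first situation. After translations, $T$ and $V$ have no terms of degrees $m-1$ and $n-1$, respectively. Define coordinates near infinity by $T(p)=P^m$ and $V(q)=Q^n$, so that
\[
p=\sum_{i\ge0}\beta_iP^{1-i},\qquad q=\sum_{j\ge0}\alpha_jQ^{1-j},\qquad \alpha_0=\beta_0=1 .
\]
The roots of $V(q)=Q^n$ have zero sum, so $\alpha_j=0$ for $j\equiv1\pmod n$. If $V=q^n+\sum a_jq^{n-j}$, then for $2\le j<n$ the coefficient $\alpha_j$ is $-a_j/n$ plus a polynomial in the preceding $a$'s. Thus $\alpha_2,\ldots,\alpha_{n-1}$ determine $V$ up to an additive constant. The same statements hold for $T$.

The periods of the Fermat curve $X^0$ are beta integrals \cite{rohr}. The function $z=Q^n$ makes $X^0$ an abelian cover of the line, branched over $0,1,\infty$. Its homology is generated by the lifts $\gamma(\zeta,\zeta')$ of the Pochhammer contour, where $\zeta^m=\zeta'^n=1$. These cycles avoid $P=0$ and $Q=0$. At high energy they therefore lie in the region where the above series converge.

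In that region $\omega$ is the time form of $P^m+Q^n$ multiplied by $(dp/dP)(dq/dQ)$. Put $\lambda=(1-i)/m$ and $\mu=(1-j)/n$. On $X^0$ we have
\[
P^{-i}Q^{-j}\omega^0=\frac1{mn}\,z^{\mu-1}(1-z)^{\lambda-1}dz .
\]
Termwise integration gives
\begin{equation}\label{per}
\oint_{\gamma(\zeta,\zeta')}\omega^s=\sum_{i,j\ge0}\zeta^{1-i}\zeta'^{\,1-j}\,C_{ij}\,\beta_i\alpha_j\,E^{-i/m-j/n},
\end{equation}
\[
C_{ij}=\lambda\mu\,(1-e^{2\pi\sqrt{-1}\lambda})(1-e^{2\pi\sqrt{-1}\mu})\,\frac{\Gamma(\lambda)\Gamma(\mu)}{\Gamma(\lambda+\mu)}\,.
\]
Terms with integer $\lambda$ or $\mu$ are absent. For the remaining terms $\lambda+\mu<1$, so $C_{ij}=0$ exactly when $\lambda+\mu\in\ZZ$.

We also need the Dickson polynomial, a rescaled Chebyshev polynomial:
\[
D_6(x,a)=x^6-6ax^4+9a^2x^2-2a^3,\qquad D_6(w+a/w,a)=w^6+a^6/w^6 .
\]

\begin{prop}\label{sep}
Let $T,V$ be nonconstant polynomials. Then $H=T(p)+V(q)$ has an exact discretization if and only if it belongs to one of the following families, up to affine changes of $p$ and of $q$, their interchange, and an additive constant:
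\begin{enumerate}
\item $\deg T=1$ and $V$ is arbitrary;
\item $\deg T=2$ and $\deg V\le4$;
\item $H=p^2+q^6+aq^4+bq^2$;
\item $\deg T=\deg V=3$;
\item $H=p^4+bp^2+q^4+aq^2$;
\item $H=p^3+q^6+aq^3$;
\item $H=D_6(p,b)+D_6(q,a)$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume $m\le n$. If $m=1$, then $\omega=dq$. If $m=n=2$, we have the harmonic oscillator. Both satisfy condition (c) of Proposition \ref{crit}. In all other cases Proposition \ref{high} applies.

By (\ref{per}), the periods of $\omega^0$ are a nonzero multiple of the ring generated by the roots of unity of order $\operatorname{lcm}(m,n)$. This ring is a lattice only for orders $3,4,6$. Thus $(m,n)$ is one of
\[
(2,3),\quad(2,4),\quad(3,3),\quad(2,6),\quad(4,4),\quad(3,6),\quad(6,6).
\]
In the first three cases the levels have genus one, and there is no further condition.

A class lies in $W$ exactly when its periods, as a function of $(\zeta,\zeta')$, are a linear combination of the characters $\zeta\zeta'$ and $(\zeta\zeta')^{-1}$. Call $(i,j)$ \emph{allowed} if
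\begin{equation}\label{allow}
\lambda+\mu\in\ZZ\qquad\mbox{or}\qquad(\lambda,\mu)\equiv\pm(1/m,1/n)\pmod{\ZZ^2}.
\end{equation}
If all pairs with $\beta_i\alpha_j\ne0$ are allowed, then $[\omega^s]\in W$.

Conversely, let $0\le i<m$ and $0\le j<n$. Among the terms of (\ref{per}) with the same character, the term $(i,j)$ is the only one with the highest power of $E$. So $[\omega^s]\in W$ forces $\beta_i\alpha_j=0$ unless $(i,j)$ is allowed. Taking $i=0$ or $j=0$, we obtain the necessary conditions
\[
\begin{array}{c|l}
(m,n)&\mbox{coefficients that must vanish}\\ \hline
(2,6)&\alpha_3,\ \alpha_5\\
(4,4)&\alpha_3,\ \beta_3\\
(3,6)&\alpha_2,\ \alpha_4,\ \alpha_5,\ \beta_2\\
(6,6)&\alpha_3,\ \alpha_4,\ \alpha_5,\ \beta_3,\ \beta_4,\ \beta_5
\end{array}
\]

For an even polynomial only even $j$ occur. For $q^6+aq^3$ only multiples of three occur, and $\alpha_3=-a/6$. For $D_6(q,a)$ we have $q=w+a/w$, where $w/Q$ is a series in $Q^{-12}$. In this case $\alpha_2=a$, and only $j\equiv0,2\pmod6$ occur. Since $\alpha_2,\ldots,\alpha_{n-1}$ determine $V$ up to a constant, and likewise for $T$, the four rows give precisely families 3, 5, 6 and 7.

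In these families the values of $\lambda$ and $\mu$ that occur modulo $\ZZ$ lie in the following sets:
\[
\begin{array}{c|cccc}
\mbox{family}&3&5&6&7\\ \hline
\lambda&1/2&\pm1/4&1/3&\pm1/6\\
\mu&\pm1/6,\ 1/2&\pm1/4&1/6,\ -1/3&\pm1/6
\end{array}
\]
Every resulting pair satisfies (\ref{allow}), which proves sufficiency.
\end{proof}

In particular, consider the quintic oscillator $H=p^2-V(q)$ of \cite{ts18}, with $\deg V=6$. Unless $V$ is even about some point, it has only finitely many algebraic maps of constant valence. So an energy-preserving algebraic map $(q_k,p_k)\mapsto(q_{k+1},p_{k+1})$ that varies with a parameter cannot preserve the bracket, even up to a constant factor, for generic values of the parameter. This does not affect the maps of \cite{ts18} between several copies of the phase space.

\subsection{Examples of finite-difference equations}

For the cubic-quintic Duffing oscillator the level curve is
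\begin{equation}\label{duff}
y^2=c_6x^6+c_4x^4+c_2x^2+c_0,\qquad (x,y,c_0)=(q,p,E).
\end{equation}
The classical substitution $\pi(x,y)=(\xi,\eta)=(c_0/x^2,\,c_0y/x^3)$ gives
\begin{equation}\label{red}
\eta^2=\xi^3+c_2\xi^2+c_0c_4\xi+c_0^2c_6,\qquad \frac{d\xi}\eta=-2\,\frac{dx}y\,.
\end{equation}
So (\ref{scheme}), with $\phi=\pi$ and addition on the cubic (\ref{red}), gives two-point maps of every nonzero integer valence. The abscissa of $\Lambda_k$ is a free parameter. This is the intersection construction of \cite{ts18}, applied to a quotient of the level curve.

In family 6 the functions $x=q^3$ and $y=qp$ satisfy
\[
y^3=x(E-ax-x^2),\qquad \dot x=9y^2,
\]
and we use addition on this plane cubic.

In family 7 the generic level has genus ten, and its quotient by $(q,p)\mapsto(-q,-p)$ still has genus four. Here the discretization comes from adding two Duffing motions. Put
\[
q=w+\frac aw,\qquad p=z+\frac bz,\qquad \sigma=wz,\qquad \tau=\frac wz,
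\]
\[
x_1=\sigma-\frac{ab}\sigma,\qquad x_2=b\tau-\frac a\tau,\qquad
y_{1,2}=\Bigl(w^6-\frac{a^6}{w^6}\Bigr)\mp\Bigl(z^6-\frac{b^6}{z^6}\Bigr).
\]
Since $H=w^6+a^6w^{-6}+z^6+b^6z^{-6}$, we have
\[
H^2-y_1^2=4(w^6+b^6z^{-6})(z^6+a^6w^{-6}),
\]
\[
H^2-y_2^2=4(w^6+z^6)(a^6w^{-6}+b^6z^{-6}).
\]
Hence both points $(x_1,y_1)$ and $(x_2,y_2)$ lie on the curve
\[
y^2=E^2-4(a^6+b^6)-4D_6(x,-ab).
\]
Its right-hand side is an even sextic, so the substitution (\ref{red}) applies, with $c_0=E^2-4(a^3+b^3)^2$.

\begin{prop}\label{cheb}
For $H=D_6(p,b)+D_6(q,a)$, the sum
\[
\phi=\pi(x_1,y_1)+\pi(x_2,y_2)
\]
on the cubic (\ref{red}) is rational in $q,p$, and $\phi^*(d\xi/\eta)=12\,\omega$. With this $\phi$, equations (\ref{scheme}) preserve $H$ and give $\{q_{k+1},p_{k+1}\}=N$.
\end{prop}

\begin{proof}
Each of the involutions $w\mapsto a/w$ and $z\mapsto b/z$ interchanges the two summands, so $\phi$ is rational. Next,
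\[
2\,dp\wedge dq=\Bigl(\sigma+\frac{ab}\sigma-b\tau-\frac a\tau\Bigr)\frac{d\sigma}\sigma\wedge\frac{d\tau}\tau
=dx_1\wedge\frac{d\tau}\tau+dx_2\wedge\frac{d\sigma}\sigma\,,
\]
\[
dH=3y_1\frac{d\tau}\tau+3y_2\frac{d\sigma}\sigma\,.
\]
Comparison with (\ref{time}) gives $\omega=-\frac16(dx_1/y_1+dx_2/y_2)$. The claim now follows from (\ref{red}) and the invariance of $d\xi/\eta$. When $a=b=0$, the second summand is understood as the origin of the cubic.
\end{proof}

\section{Hamiltonians with a squarefree leading form}

Let $H=H_0+H_1+\cdots+H_n$, where $H_j$ is homogeneous of degree $n-j$ and $H_0$ has no repeated factor. For $n\le2$ the equations of motion are linear and an exact discretization exists. Let $n\ge3$.

After a linear change, $f(x)=H_0(1,x)$ has degree $n$. For the flow of $H_0$, Euler's identity gives $\dot x=-nH_0/q^2$, where $x=p/q$. Therefore
\begin{equation}\label{sc}
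\omega^0=-\frac1n\,f(x)^{-2/n}dx .
\end{equation}
The periods of this form are hypergeometric integrals with $n$ equal exponents. Over $L=\mathbb Q(e^{4\pi\sqrt{-1}/n})$ they span the same space as $n-2$ basic periods. By \cite[Proposition 3.9]{dm}, the basic periods define a local isomorphism from the moduli space of $n$ ordered points on the line to $\mathbb P^{n-3}$.

We also use Griffiths' description of the cohomology of a smooth plane curve $F(q,p,z)=0$ \cite{grif}. Let $\Theta$ be the standard homogeneous two-form on the projective plane, and let $A$ be a form of degree $2n-3$. The class of $\operatorname{Res}(A\Theta/F^2)$ is holomorphic if and only if $A$ lies in the ideal of partial derivatives of $F$. If $A=BF_z$, this class equals that of $\operatorname{Res}(B_z\Theta/F)$.

\begin{prop}\label{top}
Let $n\ge3$, and let $H_0$ have no repeated factor.
\begin{enumerate}
\item If $H$ has an exact discretization, then so does $H_0$, and $n\in\{3,4,6,8,12\}$. If moreover $n>3$, then $H(-q,-p)=H(q,p)$ after a translation.
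\item All such cubics, and all such centrally symmetric quartics, have an exact discretization.
\item For $n=6,8,12$, the forms $H_0$ with an exact discretization make up countably many $GL_2(\CC)$-orbits, and their union is dense.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $H$ has an exact discretization. By Proposition \ref{high}, the periods of $\omega^0$ form a lattice, and $H_0$ has an exact discretization too. For $\zeta^n=1$, the automorphism $(q,p)\mapsto(\zeta q,\zeta p)$ of $X^0$ multiplies $\omega^0$ by $\zeta^2$. A rotation of a lattice has order $1,2,3,4$ or $6$. Hence $n\in\{3,4,6,8,12\}$.

Let $n>3$, so that $n$ is even. Then
\[
\omega^s=\operatorname{Res}\frac{z^{n-3}\Theta}{F_s}\,,\qquad F_s=\sum_js^jH_jz^j-z^n .
\]
Suppose that $j$ is the least odd index with $H_j\ne0$. The coefficient of $s^j$ in $[\omega^s]$ is the class of
\begin{equation}\label{var}
-\operatorname{Res}\frac{H_jz^{n-3+j}\,\Theta}{F_0^2}\,.
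\end{equation}
It is odd under $(q,p)\mapsto(-q,-p)$, whereas all classes in $W$ are even. So it vanishes.

If $j=1$, then $H_1z^{n-2}$ lies in the ideal $(\partial_qH_0,\partial_pH_0,z^{n-1})$. Thus $H_1$ is a linear combination of the derivatives of $H_0$, and a translation removes it. If $j\ge3$, the class (\ref{var}) is that of
\[
\frac{j-2}n\operatorname{Res}\frac{H_jz^{j-3}\Theta}{F_0}\,.
\]
This is a nonzero holomorphic form, a contradiction. The first statement follows.

A smooth cubic has genus one. On a generic level of a centrally symmetric quartic, the symmetry preserves $\omega$ and fixes exactly the four points at infinity. The quotient therefore has genus one. This proves the second statement.

For $n=6,8,12$ the field $L$ is imaginary quadratic. The periods of (\ref{sc}) form a lattice exactly when they span a line over $L$, that is, when the period point lies in $\mathbb P^{n-3}(L)$. This set is countable and dense, and the period map is a local isomorphism. This proves the third statement.
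\end{proof}

The rational period points in the last paragraph were studied by Thurston \cite{thur}. They correspond to tilings of the sphere by equilateral triangles or by squares, with cone points at the roots of $f$. For $n=12$ these are the triangulations dual to fullerenes. The simplest example is Klein's icosahedral form
\[
H=qp\,(q^{10}+11q^5p^5-p^{10}).
\]
Here $u$ is proportional to the Hessian of $H$, and (\ref{wei}) is Klein's syzygy, with $g_2=0$ and $g_3$ proportional to $E^5$.

\section{Conclusion}

Whenever a polynomial Hamiltonian on the plane has an exact algebraic discretization with any number of points, it has the two-point discretizations (\ref{scheme}) of every nonzero integer valence. The cubics on which these equations are written are described completely by Propositions \ref{bound} and \ref{real}.

Among oscillators $p^2-V(q)$ with polynomial $V$, only potentials of degree at most four and translates of even sextics have this property. Other kinetic terms give further examples, including the Chebyshev Hamiltonian of Proposition \ref{cheb}.

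The general description holds up to algebraic canonical transformations and does not list the polynomials themselves. In particular, we have not determined which lower terms can be added to the forms of degrees $6$, $8$ and $12$ in Proposition \ref{top}. Family 7 shows that nontrivial lower terms do occur.

\end{document}
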